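# Sharp and domain-independent constants in Hardy–Sobolev–Maz'ya inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best constant in the $L^p$ Hardy–Sobolev–Maz'ya inequality in codimension $k$ for $N-\frac{N-k}{40}\le p<N$. It equals the Sobolev constant, for flat singular sets and for every mean convex domain. For all $p>1$, $p\ne k$, we prove the full family of weighted inequalities with a constant independent of the geometry. We also prove Nguyen's conjectured Hardy–Moser–Trudinger inequality on convex domains. Finally, we disprove in high dimensions the conjecture that the half-space gives the best constant for convex domains when $p=2$.

## 1. Introduction

Let $N\ge2$, $1\le k<N$, $1<p<\infty$ and $p\ne k$. Write $p'=p/(p-1)$, and let $\omega$ be the volume of the unit ball of $\mathbb R^N$. For $p<N$, let $p^*=Np/(N-p)$ and let $S_{N,p}$ be the explicit Aubin–Talenti constant [Au, Ta], the best constant in
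$$\|\nabla u\|_{L^p}^p\ge S_{N,p}\|u\|_{L^{p^*}}^p .$$

Let $\Omega\subset\mathbb R^N$ be open and nonempty, and let $\delta:\Omega\to(0,\infty)$ be locally Lipschitz with $|\nabla\delta|=1$ a.e. We call $(\Omega,\delta)$ *admissible* if
$$(p-k)\int_\Omega\delta^{1-k}\,\nabla\delta\cdot\nabla\psi\,dx\ge0\qquad\text{for all }0\le\psi\in \mathrm{Lip}_c(\Omega).\tag{C}$$
This is the condition under which Barbatis, Filippas and Tertikas [BFT] proved that the Hardy deficit
$$\mathcal E[u]=\int_\Omega|\nabla u|^p\,dx-\Big|\frac{p-k}{p}\Big|^p\int_\Omega\frac{|u|^p}{\delta^p}\,dx,\qquad u\in\mathrm{Lip}_c(\Omega),$$
is nonnegative. There are two main examples.

* **Flat case.** Here $\Omega=\mathbb R^N\setminus K$ and $\delta=\operatorname{dist}(\cdot,K)$, with $K$ affine of codimension $k$. Equality holds in (C).
* **Mean convex case.** Here $k=1$ and $\delta=\operatorname{dist}(\cdot,\partial\Omega)$ is superharmonic. This includes all convex domains and all weakly mean convex $C^2$ domains [LLL].

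The Hardy–Sobolev–Maz'ya inequality is
$$\mathcal E[u]\ge c\Big(\int_\Omega|u|^q\,\delta^{\frac{(N-p)q}{p}-N}dx\Big)^{p/q}.\tag{1}$$

### Previous results

In the flat case, (1) holds for $p<q\le p^*$. This is due to Maz'ya [Ma] for $p=2$; see [BFT, FMT] for $2\le p<N$. Banerjee, Kijaczko and Sahu [BKS, Theorem 1.1] recently settled $1<p<2$.

Under (C), Filippas, Maz'ya and Tertikas [FMT] proved (1) for $2\le p<N$, assuming also boundary regularity and bounded $\delta$. Their constant depends on the domain; see also [LLL]. For convex domains and $q=p^*$, a domain-independent constant was obtained by Frank and Loss [FL] for $p\ge2$, and in [BKS, Theorem 1.3] for $p<2$. Both papers deduce this from a mean-distance inequality on arbitrary domains.

As noted in [BKS], the best constant at $q=p^*$ was known only for $p=2$, $N=3$. There Benguria, Frank and Loss [BFL] showed that the half-space and the ball have constant $S_{3,2}$.

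Nguyen [N1] proved a Poincaré–Sobolev inequality with constant $S_{N,p}$ on hyperbolic space for $N\ge4$ and $2N/(N-1)\le p<N$. For $p\ne2$ this is a different inequality from (1); see the remark after Theorem 1.

### New results

**Theorem 1 (sharp constant).** *Let $1\le k\le N-1$ and $N-\frac{N-k}{40}\le p<N$. For every admissible pair and every $u\in\mathrm{Lip}_c(\Omega)$,*
$$\int_\Omega|\nabla u|^p\,dx-\Big(\frac{p-k}{p}\Big)^p\int_\Omega\frac{|u|^p}{\delta^p}\,dx\ \ge\ S_{N,p}\Big(\int_\Omega|u|^{p^*}dx\Big)^{p/p^*}.$$
*The constant $S_{N,p}$ is optimal for each admissible pair.*

To my knowledge, this is the first determination of the best constant for any $p\neq2$, even on a half-space. In particular, it gives the best constant at $q=p^*$ in [BKS, Theorem 1.1] for $N=2$ and $79/40\le p<2$.

Some restriction on $p$ is necessary. If $p^2\le N$, subtracting any positive multiple of $\int|u|^p$ from $\int|\nabla u|^p$ strictly lowers the Sobolev constant on a ball [GV]. Hence the best constant in (1) at $q=p^*$ is then below $S_{N,p}$, although the inequality of [N1] may hold. The number $40$ is not optimized, and I do not determine the exact range of $p$.

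**Theorem 2 (domain-independent constant).** *Let $p<q<\infty$ and $\frac1q\ge\frac1p-\frac1N$. Then (1) holds for every admissible pair, with $c=c(N,k,p,q)>0$. If $p<N$, one can take*
$$c=c(N,k,p)\,(q-p)^2 .$$
*In the flat case, the order $(q-p)^2$ is optimal as $q\downarrow p$.*

No smoothness or boundedness is assumed. The flat case recovers [BKS, Theorem 1.1], after the usual cut-off near $K$ when $p<k$. For mean convex domains, independence of the domain appears to be new even for $p=2$.

The proof also extends the mean-distance theorem to $q<p^*$. For a domain $\Omega\subsetneq\mathbb R^N$, set $d_e(x)=\inf\{|t|:x+te\notin\Omega\}$. Let $\langle\cdot\rangle$ denote the average over $e\in\mathbb S^{N-1}$, and put
$$\mathcal E_{\rm mean}[u]=\int_\Omega|\nabla u|^p\,dx-\Big(\frac{p-1}p\Big)^p\int_\Omega\frac{\langle d_e^{-p}\rangle}{\langle|e_1|^p\rangle}\,|u|^p\,dx ,$$
where $e_1$ is the first coordinate of $e$. By [FL, BKS], $\mathcal E_{\rm mean}[u]\ge c(N,p)\|u\|_{L^{p^*}}^p$ for $1<p<N$ and $u\in C_c^1(\Omega)$.

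**Corollary 3.** *For $1<p<N$, $p<q<p^*$, every domain $\Omega\subsetneq\mathbb R^N$ and every $u\in C^1_c(\Omega)$,*
$$\mathcal E_{\rm mean}[u]\ge c(N,p,q)\Big(\int_\Omega|u|^q\,\big\langle d_e^{\frac{(N-p)q}p-N}\big\rangle\,dx\Big)^{p/q}.$$

For the endpoint $p=N$, let $\mu_N=N(N\omega)^{1/(N-1)}$ be Moser's sharp exponent, and let $\Phi(t)=\sum_{j\ge N}t^j/j!$.

**Theorem 4.** *Let $p=N$ and $1\le k\le N-1$. Let $(\Omega,\delta)$ be admissible and $\mathcal E[u]\le1$. Then*
$$\int_\Omega\Phi\big(\mu_N|u|^{N'}\big)\,\delta^{-N}dx\le C(N,k).$$
*If also $|\Omega|<\infty$ and $\delta\le M$, then for $0\le b<N$,*
$$\int_\Omega e^{(1-b/N)\mu_N|u|^{N'}}|x|^{-b}\,dx\le C(N,k,b,M,|\Omega|).$$

Nguyen [N2] proved the second inequality for the ball and conjectured it for bounded convex domains. The planar convex case with $b=0$ is due to Lu and Yang [LY].

Finally, let $S(\Omega)$ be the best constant in (1) for $p=2$, $k=1$, $q=2^*$ and $\delta=\operatorname{dist}(\cdot,\partial\Omega)$. Tertikas and Tintarev [TT] conjectured that the sharp constant for convex domains is that of the half-space. The question is repeated in [BFL, FL]. Theorem 1 proves its $L^p$ analogue for $p$ near $N$, but the original conjecture is false.

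**Theorem 5.** *For every sufficiently large $N$ there is a rectangular box $\Omega\subset\mathbb R^N$ with*
$$S(\Omega)<\Big(1-\frac5N\Big)S_{N,2}<\Big(1-\frac4N\Big)S_{N,2}<S(\mathbb R^N_+).$$

The proofs use the ground-state remainder as in [BFT, BKS], Talenti's level-set method, and transplantation of radial profiles to Euclidean space as in [N1, N2]. The main new step is to truncate and rearrange $\delta^{(N-p)/p}u$ with respect to the measure $\delta^{-N}dx$. This requires no symmetry of $\Omega$.

## 2. A change of variables

Replacing $u$ by $|u|$, we assume $u\ge0$. Put
$$\alpha=\frac{p-k}p,\qquad\beta=\frac{N-p}p,\qquad\sigma=\alpha+\beta=\frac{N-k}p>0,$$
$$d\nu=\delta^{-N}dx,\qquad n=\nabla\delta,\qquad D=\delta\nabla,\qquad w=\delta^\beta u .$$
In Sections 2–5, $\|\cdot\|_q$ is the norm of $L^q(\nu)$. The right side of (1) is $c\|w\|_q^p$, and
$$\mathcal E[u]=\int\big(|Dw-\beta wn|^p-|\alpha|^pw^p\big)\,d\nu.\tag2$$

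For $\phi\in\mathrm{Lip}_c(\Omega)$, define
$$L(\phi)=\int\big(n\cdot D\phi-(N-k)\phi\big)\,d\nu=\int\delta^{1-k}\,\nabla\delta\cdot\nabla(\delta^{k-N}\phi)\,dx .$$
Condition (C) becomes
$$\alpha L(\phi)\ge0\qquad\text{whenever }\phi\ge0.\tag3$$
The sharp $L^1$ Sobolev inequality, applied to $\delta^{1-N}\phi$, gives
$$N\omega^{1/N}\|\phi\|_{N'}\le\|D\phi\|_1+(N-1)\|\phi\|_1.\tag4$$

## 3. Proofs of Theorem 2 and Corollary 3

**Lemma 6.** *There is $C=C(N,k,p)$ such that, for all $q>p$ and $t>0$,*
$$\int_{\{w<t\}}w^q\,d\nu\le\frac{Cq^2}{(q-p)^2}\,t^{q-p}\,\mathcal E[u]+\int_{\{w\ge t\}}w^q\,d\nu .$$

*Proof.* Set $\zeta=Dw-\sigma wn$ and
$$\mathcal R=|\alpha wn+\zeta|^p-|\alpha|^pw^p-p|\alpha|^{p-2}\alpha\,w^{p-1}n\cdot\zeta .$$
By (2),
$$\mathcal E[u]=\int\mathcal R\,d\nu+|\alpha|^{p-2}\alpha\,L(w^p).\tag5$$
Both terms are nonnegative, by convexity and (3). The standard Taylor estimate for $|\cdot|^p$, valid for every $p>1$, gives
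$$C^{-1}|\zeta|^2(|\zeta|+w)^{p-2}\le\mathcal R\le C|\zeta|^2(|\zeta|+w)^{p-2}.\tag6$$

Let $0<\theta\le1$. Where $|\zeta|>\theta w$ we have $|\zeta|\ge\frac\theta2(|\zeta|+w)$, and hence $\mathcal R\ge \frac{\theta}{2C}|\zeta|(|\zeta|+w)^{p-1}$. Therefore, almost everywhere,
$$w^{p-1}|\zeta|\le\theta w^p+C\theta^{-1}\mathcal R,\qquad|Dw|^p\le C(\mathcal R+w^p).\tag7$$

Let $\chi=\min\{w/t,1\}^{q-p}$ and $\phi=\chi w^p$. Applying (3) to $\phi$ and to $w^p-\phi$, and using (5), we get
$$|L(\phi)|\le|L(w^p)|\le C\mathcal E[u].$$
Since $n\cdot Dw=n\cdot\zeta+\sigma w$ and $N-k=p\sigma$,
$$L(\phi)=\int_{\{w<t\}}\big((q-p)\sigma\phi+q\chi w^{p-1}n\cdot\zeta\big)\,d\nu+p\int_{\{w\ge t\}}w^{p-1}n\cdot\zeta\,d\nu .$$
Together with (5) and (7), this yields
$$(q-p)\sigma\int_{\{w<t\}}\phi\,d\nu\le Cq\theta^{-1}\mathcal E[u]+q\theta\int\phi\,d\nu .$$
Choose $\theta=\min\{1,\sigma\}\frac{q-p}{2q}$ and absorb the part of the last integral over $\{w<t\}$:
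$$t^{p-q}\int_{\{w<t\}}w^q\,d\nu\le\frac{Cq^2}{(q-p)^2}\mathcal E[u]+\int_{\{w\ge t\}}w^p\,d\nu .$$
Multiply by $t^{q-p}$ and use $t^{q-p}w^p\le w^q$ on $\{w\ge t\}$. ∎

### Proof of Theorem 2

Constants now depend only on $N,k,p$ and an upper bound for $q$. When $p<N$, we take $p^*$ as that bound.

Let $m=1+q/p'$, so that $1<q/m\le N'$. For $0\le\psi\in\mathrm{Lip}_c(\Omega)$, interpolation between $L^1$ and $L^{N'}$, then (4) and Hölder's inequality, give
$$\|\psi\|_q^m=\|\psi^m\|_{q/m}\le C\int\psi^{m-1}(|D\psi|+\psi)\,d\nu\le C\|\psi\|_q^{m-1}\big(\|D\psi\|_p+\|\psi\|_p\big).$$
Thus $\|\psi\|_q\le C(\|D\psi\|_p+\|\psi\|_p)$.

Normalize $\|w\|_q=1$, and put $Y=\int_{\{w\ge t\}}w^q\,d\nu\le1$. Take $\psi=(2w-t)_+$, which is at least $w$ on $\{w\ge t\}$. By (5) and (7),
$$Y\le Y^{p/q}\le\|\psi\|_q^p\le C\int_{\{w>t/2\}}(\mathcal R+w^p)\,d\nu\le C_1\mathcal E[u]+C_1t^{p-q}.$$
Choose $t$ with $t^{q-p}=4C_1$. Lemma 6 gives
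$$1\le\frac{C\,\mathcal E[u]}{(q-p)^2}+2Y\le\frac{C'\,\mathcal E[u]}{(q-p)^2}+\frac12 .$$
This proves (1) with the stated constant.

For optimality in the flat case, write $x=(y,z)\in\mathbb R^k\times\mathbb R^{N-k}$ and $\delta=|y|$. Suppose $T=(q-p)^{-1}\ge1$. Fix nonzero, nonnegative functions $\eta\in C_c^\infty(\mathbb R^{N-k})$ and $\xi\in C_c^\infty(1,2)$. Take
$$w=\delta^\sigma v^2,\qquad v=\eta(z)\,\xi\big(T^{-1}\log(1/\delta)\big).$$
Then $|\zeta|\le C\delta^\sigma v/T$, so (6) gives $\mathcal R\le C\delta^{N-k}T^{-2}$ on the support of $v$. Since $L=0$, (5) gives $\mathcal E[u]\le C/T$. On the other hand,
$$\|w\|_q^q=\int|y|^{\sigma/T-k}v^{2q}\,dx\ge cT,$$
so $\|w\|_q^p\ge cT^{1-1/(qT)}\ge c'T$. The quotient is at most $CT^{-2}=C(q-p)^2$. ∎

### Proof of Corollary 3

The proof of Lemma 6 uses $N$ only as a parameter, since it does not use (4). Let $\ell$ be a line in direction $e$ that meets $\Omega$ but is not contained in it. On each component of $\ell\cap\Omega$, the function $d_e$ is concave with slope $\pm1$. So Lemma 6 applies on $\ell\cap\Omega$ with $\delta=d_e$ and $k=1$.

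Take $t=1$ and use $w^q\le w^{p^*}$ on $\{w\ge1\}$. This gives
$$\int_\ell u^qd_e^{\beta q-N}\le C\int_\ell\Big(|\partial_eu|^p-\Big(\frac{p-1}{p}\Big)^p\frac{u^p}{d_e^p}\Big)+2\int_\ell u^{p^*}.$$
For lines contained in $\Omega$ we have $d_e=\infty$, and the inequality is trivial. Integrating over parallel lines and averaging over $e$,
$$\int_\Omega u^q\langle d_e^{\beta q-N}\rangle\,dx\le C\mathcal E_{\rm mean}[u]+2\int_\Omega u^{p^*}dx .$$
Normalize $\mathcal E_{\rm mean}[u]=1$ and apply the inequality of [FL, BKS] to the last term. ∎

## 4. Reduction to one dimension

Let $k<p\le N$, so that $\alpha>0$ and $\beta\ge0$. Define
$$f(r)=\inf\{t\ge0:\nu(w>t)\le\omega r^N\}.$$
This function is bounded, nonincreasing, right-continuous and zero for large $r$. Moreover, $f(|x|)$ on $(\mathbb R^N,dx)$ is equimeasurable with $w$ on $(\Omega,\nu)$. Put
$$h=\frac{N-k}N,\qquad a(r)=\max\Big\{hr,\ 1-\frac{N-1}Nr\Big\}.$$

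**Lemma 7.** *The function $f$ is Lipschitz, and $\mathcal E[u]\ge N\omega\,Q$, where*
$$Q=\int_0^\infty\Big[\big(a|f'|-\beta f\big)_+^p-\alpha^pf^p\Big]r^{N-1}dr .$$

*Proof.* Let $0<r_1<r_2$, $t_i=f(r_i)$ and $\Delta=\omega(r_2^N-r_1^N)$. Suppose $t_1>t_2$. Then
$$\nu(w\ge t_1)\ge\omega r_1^N,\qquad \nu(w>t_2)\le\omega r_2^N .$$
So $E=\{t_2<w<t_1\}$ has measure $\nu(E)\le\Delta$. Apply (3) and (4) to $\phi=\min\{(w-t_2)_+/(t_1-t_2),\,1\}$. The first gives $\|D\phi\|_1\ge(N-k)\|\phi\|_1$, and together they give
$$(t_1-t_2)\,\omega\max\big\{(N-k)r_1^N,\ Nr_1^{N-1}-(N-1)r_2^N\big\}\le\int_E|Dw|\,d\nu.\tag8$$
This is trivially true if $t_1=t_2$.

The right side is at most $\|Dw\|_\infty\Delta$. Hence $f$ is locally Lipschitz on $(0,\infty)$. Dividing by $\Delta$ and letting $r_2\downarrow r_1$ gives $a|f'|\le\|Dw\|_\infty$ a.e. Since $\inf a>0$, the function $f$ is Lipschitz.

Let $G=(|Dw|-\beta w)_+$ and $\Gamma(r)=\int_{\{w>f(r)\}}G^p\,d\nu$, a nondecreasing function. By Hölder's inequality, the right side of (8) is at most
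$$\Delta^{1/p'}\big(\Gamma(r_2)-\Gamma(r_1)\big)^{1/p}+\beta t_1\Delta .$$
The same limit now gives
$$N\omega r^{N-1}\big(a|f'|-\beta f\big)_+^p\le\Gamma'(r)\quad\text{a.e.}$$
Integrate, and use $\int_0^\infty\Gamma'\,dr\le\int G^p\,d\nu$, the bound $G\le|Dw-\beta wn|$, and (2). ∎

For the rest of this section and the next, assume
$$1\le k\le N-1,\qquad0\le\varepsilon:=N-p\le\frac{N-k}{40}.$$
Then
$$\frac1{p-1}\le\frac{N-1}{p-1}\le\frac{40}{39},\qquad\gamma:=\frac\varepsilon{p-1}\le\frac{\varepsilon}{p-k}\le\frac1{39}.\tag9$$
Set
$$R=\frac{2N}{5(N-1)}\le\frac45,\qquad t=f(R).$$
For a given $q>p$, define $R_1\ge R$ by
$$t^q(R_1^N-R^N)=N\int_R^\infty f^qr^{N-1}dr,\tag{10}$$
with $R_1=R$ if $t=0$.

**Lemma 8.** *There is a nonincreasing Lipschitz function $g\ge f$ on $[0,R]$, with $g(R)^p\le e^{4\varepsilon/3}t^p$, such that*
$$Q\ge\int_0^R\Big(1+\frac{10r}R\Big)^{1-p}|g'|^pr^{N-1}dr+\Big(\frac13-\frac pq\Big)h\alpha^{p-1}R_1^Nt^p .$$

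*Proof.* Split the integral at $R$, writing $Q=Q_{\rm in}+Q_{\rm out}$.

**The outer part.** We claim that
$$Q_{\rm out}\ge h\alpha^{p-1}t^p\Big[\frac23R^N+\Big(\frac13-\frac pq\Big)R_1^N\Big].\tag{11}$$
We may assume $t>0$. Put $X=hr|f'|-\beta f$ and
$$Z=X_+^p-(\alpha f)^p-p(\alpha f)^{p-1}(X-\alpha f).$$
By convexity, $Z\ge0$. Since $p\sigma=Nh$,
$$p(\alpha f)^{p-1}(X-\alpha f)\,r^{N-1}=-h\alpha^{p-1}(r^Nf^p)' .$$
Using $a\ge hr$, we obtain
$$Q_{\rm out}\ge h\alpha^{p-1}R^Nt^p+\int_R^\infty Zr^{N-1}dr .$$

On $[R,\infty)$ we have $f\le t$. Also $p\sigma-\alpha\ge(p-1)\sigma\ge Nh/3$. Dropping $X_+^p$ in the second step below,
$$Z\ge(f/t)^{q-p}Z\ge h\alpha^{p-1}t^{p-q}\Big(\frac N3f^q-prf^{q-1}|f'|\Big).$$
By (10) and integration by parts, $q\int_R^\infty f^{q-1}|f'|r^Ndr=t^qR_1^N$. Hence
$$\int_R^\infty Zr^{N-1}dr\ge h\alpha^{p-1}t^p\Big[\frac13(R_1^N-R^N)-\frac pqR_1^N\Big],$$
which proves (11).

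**The inner part.** For $0\le r\le R$, write $x=r/R$ and $s(r)=\int_0^ra^{-1}$. Then
$$a=1-\tfrac25x,\qquad \frac{hr}a\le\tfrac23x,\qquad s\le\tfrac43x.\tag{12}$$
Define
$$g(r)=e^{\beta s(R)}t+\int_r^R\frac{e^{\beta s}}a\big(a|f'|-\beta f\big)_+ .$$
Since $-(e^{\beta s}f)'=e^{\beta s}a^{-1}(a|f'|-\beta f)$, we have $g\ge e^{\beta s}f\ge f$. Also $g(R)^p=e^{\varepsilon s(R)}t^p\le e^{4\varepsilon/3}t^p$. With $W=e^{-\varepsilon s}r^{N-1}$,
$$Q_{\rm in}\ge\int_0^R\big(a^p|g'|^p-\alpha^pg^p\big)W\,dr.\tag{13}$$

We have $(hrW)'=(N-k-\varepsilon hr/a)W\ge p\alpha W$. Multiply by $\alpha^{p-1}g^p$ and integrate by parts:
$$p\int_0^R(\alpha g)^pW\,dr\le h\alpha^{p-1}R^Nt^p+p\int_0^R(\alpha g)^{p-1}hr|g'|\,W\,dr .$$
For $y,z\ge0$, Young's inequality gives
$$py^{p-1}z\le\Big(p-\frac32\Big)y^p+\Big(\frac{p-1}{p-3/2}\Big)^{p-1}z^p\le\Big(p-\frac32\Big)y^p+\frac94z^p .$$
For the last step, note that $\tau\mapsto(1-\frac1{2\tau})^{-\tau}$ decreases for $\tau>1/2$, that its value at $0.9$ is $(9/4)^{0.9}$, and that $p-1>0.9$. It follows that
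$$\int_0^R(\alpha g)^pW\,dr\le\frac23h\alpha^{p-1}R^Nt^p+\frac32\int_0^R(hr|g'|)^pW\,dr .$$

By (12), $\frac32(hr/a)^p\le(2/3)^{p-1}x\le0.7x$. Thus (13) yields
$$Q_{\rm in}\ge\int_0^RB\,|g'|^pr^{N-1}dr-\frac23h\alpha^{p-1}R^Nt^p,\qquad B=e^{-\varepsilon s}a^p(1-0.7x).\tag{14}$$
By (9) and (12),
$$B^{-1/(p-1)}\le e^{4x/117}\,(1-0.4x)^{-79/39}\,(1-0.7x)^{-40/39}.$$
The right side is log-convex, hence convex. It equals $1$ at $x=0$, and at $x=1$ it is less than $1.04\cdot2.9\cdot3.5<11$. Therefore $B\ge(1+10x)^{1-p}$. Adding (11) and (14) proves the lemma. ∎

## 5. Proofs of Theorems 1 and 4

### Proof of Theorem 1

Apply Lemma 8 with $q=p^*$. Then $\frac13-\frac pq=\frac13-\frac\varepsilon N>0.3$. Extend $g$ by
$$g(r)=g(R)\min\{1,(R_1/r)^\gamma\},\qquad r\ge R .$$
By (10), and since $g\ge f$ on $[0,R]$,
$$\int_0^\infty g^qr^{N-1}dr\ge\int_0^\infty f^qr^{N-1}dr .$$

Define
$$\rho(r)=r\Big(1-\frac{10\gamma}{1-\gamma}\min\Big\{\frac rR,1\Big\}\Big)^{-1/\gamma}.$$
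This is well defined because $\frac{10\gamma}{1-\gamma}\le\frac5{19}$. For $r\ge R$ we have $\rho=\Lambda r$, where $1\le\Lambda^\gamma\le\frac{19}{14}$. For $r<R$, differentiating $\rho^{-\gamma}$ gives
$$\rho'=(\rho/r)^{1+\gamma}(1+10r/R).$$
Since $(1+\gamma)(p-1)=N-1$,
$$(\rho')^{1-p}\rho^{N-1}=(1+10r/R)^{1-p}\,r^{N-1}\qquad(0<r<R).\tag{15}$$

The map $\rho$ is bi-Lipschitz, with $\rho\ge r$ and $\rho'\ge1$. Let $v(x)=g(\rho^{-1}(|x|))$ on $\mathbb R^N$. This function is Lipschitz and is a multiple of $|x|^{-\gamma}$ near infinity, so the Sobolev inequality applies to it. We have
$$\int_{\mathbb R^N}v^{q}\,dx=N\omega\int_0^\infty g^q\rho^{N-1}\rho'\,dr\ge N\omega\int_0^\infty f^qr^{N-1}dr=\int_\Omega u^{q}\,dx.\tag{16}$$
By (15) and direct integration over $r>R_1$,
$$\frac1{N\omega}\int_{\mathbb R^N}|\nabla v|^pdx=\int_0^R\Big(1+\frac{10r}R\Big)^{1-p}|g'|^pr^{N-1}dr+\gamma^{p-1}\Lambda^\varepsilon R_1^\varepsilon g(R)^p.\tag{17}$$

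Since $\varepsilon=\gamma(p-1)$ and $R_1^\varepsilon\le R^{-p}R_1^N$, the last term is at most
$$\big(\gamma\Lambda^\gamma e^{4\gamma/3}\big)^{p-1}R^{-p}R_1^Nt^p\le\big(\tfrac32\gamma\big)^{p-1}R^{-p}R_1^Nt^p .$$
This is at most $0.3\,h\alpha^{p-1}R_1^Nt^p$, provided that
$$\frac{3\gamma}{2\alpha R}\le(0.3\,hR)^{1/(p-1)}.\tag{18}$$
By (9), the left side of (18) equals
$$\frac{15}4\cdot\frac\varepsilon{p-k}\cdot\frac pN\cdot\frac{N-1}{p-1}\le\frac{15}4\cdot\frac1{39}\cdot\frac{40}{39}<0.1 .$$
For the right side, $N-k\ge1$ gives
$$0.3\,hR=0.12\,\frac{N-k}{N-1}\ge0.12^{N-1}.$$
By (9), the right side of (18) is therefore at least $0.12^{40/39}>0.11$. So (18) holds.

Lemmas 7 and 8, together with (17) and (16), now give
$$\mathcal E[u]\ge\int_{\mathbb R^N}|\nabla v|^pdx\ge S_{N,p}\|v\|_{L^{p^*}(\mathbb R^N)}^p\ge S_{N,p}\|u\|_{L^{p^*}(\Omega)}^p .$$
The constant is optimal because $\mathcal E[u]\le\int|\nabla u|^p$ and, by scaling, every nonempty open set has Sobolev constant $S_{N,p}$. ∎

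### Proof of Theorem 4

Here $\varepsilon=0$ and $w=u$. Apply Lemmas 7 and 8 with $q=4N$. Then $g(R)=t$ and
$$\int_0^R\Big(1+\frac{10r}R\Big)^{1-N}|g'|^Nr^{N-1}dr+\kappa t^N\le\frac1{N\omega},\qquad\kappa=\frac{h\alpha^{N-1}R^N}{12}.$$
In particular, $t\le C(N,k)$.

The function $\rho(r)=re^{10r/R}$ satisfies (15) with $p=N$. Let $T=\kappa^{-1/(N-1)}$ and define
$$v(x)=\begin{cases}g(\rho^{-1}(|x|)),&|x|\le\rho(R),\\[2pt] t\,\big(1-T^{-1}\log(|x|/\rho(R))\big)_+,&|x|>\rho(R).\end{cases}$$
The outer part has energy $N\omega\kappa t^N$, so $\int|\nabla v|^Ndx\le1$. Also, $v$ is supported in a centred ball $\mathcal B$ whose radius depends only on $N$ and $k$. The inequalities of Moser [Mo] (for $b=0$) and Adimurthi–Sandeep [AS] state that such a function satisfies
$$\int_{\mathcal B}e^{(1-b/N)\mu_Nv^{N'}}|x|^{-b}dx\le C(N,b,\mathcal B),\qquad 0\le b<N.\tag{19}$$
Since $\rho\ge r$ and $g\ge f$ is nonincreasing,
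$$f(|x|)\le v(x)\ \text{ for }|x|\le R,\qquad f(|x|)\le C(N,k)\ \text{ for }|x|>R.\tag{20}$$

The first integral in the theorem equals $\int_{\mathbb R^N}\Phi(\mu_Nf(|x|)^{N'})\,dx$. Its part over $|x|\le R$ is bounded by (19) and (20). For $|x|>R$, the integrand is at most $Cf(|x|)^{NN'}$, whose integral is bounded by Theorem 2 with $q=NN'$.

If $\delta\le M$, then $|\{u>\tau\}|\le M^N\nu(u>\tau)$ for all $\tau>0$. Hence the Euclidean symmetric decreasing rearrangement satisfies $u^\#(x)\le f(|x|/M)$. Let $\Omega^\#$ be the centred ball of volume $|\Omega|$. By the Hardy–Littlewood inequality, the second integral is at most
$$\int_{\Omega^\#}e^{(1-b/N)\mu_Nf(|x|/M)^{N'}}|x|^{-b}dx .$$
After rescaling, this is bounded by (19) and (20). ∎

## 6. Proof of Theorem 5

Write $\lambda=(N-2)/2$ and $S_N=S_{N,2}=\frac{N(N-2)}4|\mathbb S^N|^{2/N}$.

### Step 1: a lower bound for the half-space

For $\delta=x_N$, the measure $\nu$ is hyperbolic volume and $L=0$. So (2) becomes
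$$\mathcal E[u]=\int\Big(|Dw|^2-\frac{(N-1)^2}4w^2\Big)d\nu .$$
By the Pólya–Szegő inequality on hyperbolic space [Ba], it suffices to consider radial $w$.

In the ball model, put $|x|=e^{-\tau}$ and $w=(\sinh\tau)^\lambda\varphi(\tau)$. Then $\varphi$ vanishes near $0$ and decays exponentially at infinity. The quotient defining $S(\mathbb R^N_+)$ becomes
$$|\mathbb S^{N-1}|^{2/N}\ \frac{\int_0^\infty\big(\varphi'^2+\lambda^2\varphi^2-\frac{\varphi^2}{4\sinh^2\tau}\big)d\tau}{\big(\int_0^\infty|\varphi|^{2^*}d\tau\big)^{2/2^*}} .$$

Write $\varphi=\sqrt\tau\,y$ and set
$$A=\int_0^\infty\Big(\varphi'^2-\frac{\varphi^2}{4\tau^2}\Big)d\tau=\int_0^\infty\tau y'^2\,d\tau,\qquad P=\int_0^\infty\varphi^2\,d\tau .$$
As in [FL],
$$\varphi(\tau)^2\le2\int_\tau^\infty s|yy'|\,ds\le2\sqrt{AP}.$$
Thus the denominator is at most $(4A)^{1/N}P^{1-1/N}$. By $\sinh\tau\ge\tau$ and the weighted arithmetic–geometric mean inequality, the numerator is at least
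$$A+\lambda^2P\ge(NA)^{1/N}(\lambda^2P)^{1-1/N}.$$
Since $|\mathbb S^N|/|\mathbb S^{N-1}|\sim\sqrt{2\pi/N}$, we conclude that
$$\frac{S(\mathbb R^N_+)}{S_N}\ge\frac{N-2}N\left(\frac{N\,|\mathbb S^{N-1}|^2}{(N-2)^2\,|\mathbb S^N|^2}\right)^{1/N}=1-\frac{2+\log2\pi+o(1)}N .$$
As $2+\log2\pi<4$, this exceeds $1-4/N$ for large $N$.

### Step 2: a cube with negative Gaussian deficit

Let $G_m$ be a standard Gaussian vector in $\mathbb R^m$. By the classical limit law for Gaussian maxima, there are positive sequences $a_m,b_m\to\infty$ such that $a_m(|G_m|_\infty-b_m)$ converges in law to a variable $\Xi$ with $\mathbb P(\Xi\le z)=\exp(-e^{-z})$.

Fix $\psi\in C^1(\mathbb R;[0,1])$ with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$. The function
$$H(z)=\psi'(z)^2-\frac{\psi(z)^2}{4z^2},$$
taken to be $0$ for $z\le1$, is bounded and continuous. For $\ell\ge3$,
$$\mathbb E\,H(\ell-\Xi)\le\|\psi'\|_\infty^2\,e^{2-\ell}-\frac{\mathbb P(0\le\Xi\le1)}{4\ell^2}.$$
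Fix $\ell$ so large that the right side is negative.

Let $\mathcal C=\{y\in\mathbb R^m:|y|_\infty<b_m+\ell/a_m\}$, and let $\delta_{\mathcal C}$ be the distance to its complement. Put
$$\eta=\psi(a_m\delta_{\mathcal C}),\qquad F=|\nabla\eta|^2-\frac{\eta^2}{4\delta_{\mathcal C}^2},$$
with $F=0$ outside $\mathcal C$. Almost everywhere, $F(y)=a_m^2H\big(\ell-a_m(|y|_\infty-b_m)\big)$. Hence $\mathbb E F(G_m)\to-\infty$. Fix $m\ge4$ with $\mathbb EF(G_m)<-5$.

### Step 3: the counterexample

For large $N$, put
$$y=\sqrt N(x_1,\dots,x_m),\qquad\Omega_0=\{x\in\mathbb R^N:y\in\mathcal C\}.$$
The distance to the boundary of $\Omega_0$ is $\delta_{\mathcal C}(y)/\sqrt N$.

Let $U=(1+|x|^2)^{-\lambda}$ and $I=\int_{\mathbb R^N} U^{2^*}dx$. Then $-\Delta U=N(N-2)U^{2^*-1}$ and $S_N=N(N-2)I^{2/N}$. The function $u=U\eta(y)$ lies in $H^1(\mathbb R^N)$, and integration by parts gives
$$\mathcal E[u]=N(N-2)\int U^{2^*}\eta(y)^2\,dx+N\int U^2F(y)\,dx.\tag{21}$$

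Under the probability measure proportional to $U^2dx$, the variable $y$ has density proportional to $(1+|y|^2/N)^{-(N+m-4)/2}$. By dominated convergence, this density tends in $L^1(\mathbb R^m)$ to the standard Gaussian density as $N\to\infty$. Since $F$ is bounded and $U\le1$, for large $N$ we have
$$\int U^2F(y)\,dx\le-5\int U^2dx\le-5I .$$
Hölder's inequality and $0\le\eta\le1$ give
$$\int U^{2^*}\eta^2\,dx\le I^{2/N}\|u\|_{L^{2^*}}^2\le I .$$
Inserting these bounds into (21),
$$\mathcal E[u]\le\big(N(N-2)-5N\big)I^{2/N}\|u\|_{L^{2^*}}^2=\Big(1-\frac5{N-2}\Big)S_N\|u\|_{L^{2^*}}^2 .$$

The support of $u$ has positive distance from $\partial\Omega_0$. Cutting off at infinity therefore gives a function in $\mathrm{Lip}_c(\Omega_0)$ whose quotient is below $(1-5/N)S_N$. Choose a bounded box $\Omega\subset\Omega_0$ containing its support. Passing from $\Omega_0$ to $\Omega$ can only decrease the distance to the boundary, and hence the deficit. Thus $S(\Omega)<(1-5/N)S_N$. ∎
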